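# Anonymity in low dimension: an approximation scheme for $k$-median with lower bounds, and none for $k$-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** In clustering with lower bounds, we open at most $k$ centers, and every cluster must contain at least $B$ points. We determine whether the $k$-median and $k$-means versions of this problem admit approximation schemes in fixed dimension.

For $k$-median, we give a polynomial-time $(1+\epsilon)$-approximation in every metric of constant doubling dimension, and in particular in $\mathbb R^D$ for constant $D$. Both $k$ and $B$ are part of the input, and neither is violated. The algorithm is local search. The best polynomial-time ratio that we know of in earlier work exceeds $160$, even in the plane.

For $k$-means, we prove that no such scheme exists unless P = NP. The problem cannot be approximated within a factor of $1.46$ already in $\mathbb R^3$, even if the number of clusters is unrestricted.

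## 1 Introduction

One way to publish sensitive data is to cluster it and to release only the centers and the cluster sizes. If every cluster has at least $B$ points, each individual is hidden among $B-1$ others. Aggarwal et al. [1] proposed this model for radius-based objectives. With the $k$-means objective and no bound on the number of clusters, it is known in statistical disclosure control as *microaggregation*.

Arutyunova and Schmidt [4] study the model for $k$-median and $k$-means, and they identify two obstacles. First, the available ratio for $k$-median is very large: their reduction to facility location gives $167.875+\epsilon$. Second, the known methods for lower bounds break down for squared distances. They respond by relaxing the problem so that a point may belong to several clusters.

We keep the constraint exact and consider data of low dimension, such as locations or records with few numerical attributes. Without lower bounds, both objectives then have polynomial-time approximation schemes [13, 16]. We ask whether this remains true when anonymity is required. The answer depends on the objective.

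- For $k$-median with lower bounds, local search with swaps of constant size is a $(1+\epsilon)$-approximation in every metric of constant doubling dimension (Theorem 2). This also gives an approximation scheme in $\mathbb R^D$ with arbitrary centers (Corollary 8).
- For $k$-means with lower bounds, there is no polynomial-time $1.46$-approximation in $\mathbb R^3$ unless P = NP (Theorem 9). The same holds for microaggregation.

Thus the first obstacle disappears in fixed dimension, while the second reflects a real difference in complexity. We do not improve the ratio for general metrics, and we treat neither non-uniform lower bounds nor $k$-means in the plane. The exponent of our running time is exponential in $D\cdot\mathrm{poly}(1/\epsilon)$.

**Techniques.** To analyze local search, one divides the centers of a local optimum $S$ and of an optimum $O$ into small parts and exchanges one part at a time. With lower bounds, such an exchange is usually infeasible. A new center may lack a single point. It takes this point from a neighbor, which must then take one from its own neighbor, and so on over a long distance. The remedy is to close some center and use its points as a supply. But this is expensive, and exchanges at many different scales may all want to close the same center.

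We proceed in three steps.

1. We pair up some centers of $S$ and $O$. This splits the difference between the two assignments into chains of reassignments. Every unpaired center can be closed at a cost that it can pay for.
2. We prove a partition lemma for doubling metrics. Each part receives a few *hubs*, and every chain that enters a part from outside has one of these hubs close to one of its ends. The hubs have small total weight, *even when they are counted once for every part that uses them*.
3. We show that the hubs suffice to repair all lower bounds. A small shortage is served from the hub. A large shortage pays for closing one of the centers that suffer from it.

The hardness result uses that a chain of many short reassignments is almost free under squared distances. Such chains act as wires, and in $\mathbb R^3$ wires can realize any bipartite graph.

**Related work.** Svitkina [23] gave the first constant-factor approximation for facility location with lower bounds. The view of a closed center as a supply of points is due to her. Ahmadian and Swamy [2] improved the ratio and showed that basic local search has an unbounded locality gap in general metrics. Li [21] handled non-uniform bounds. In Euclidean space, a $(1+\epsilon)$-approximation is known in time exponential in $k$ [5]. Ene, Har-Peled and Raichel [15] treat the radius objective in low dimension and name $k$-median as a direction for future work. Microaggregation is NP-hard [22] and has an $O(B^2)$-approximation [20].

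Approximation schemes for unconstrained clustering in low dimension go back to Arora, Raghavan and Rao [3]; see [12] for near-linear running times. For upper bounds on the cluster sizes, Cohen-Addad [11] gives a quasi-polynomial scheme, and Cheng, Mo and Ding [8] give a constant factor with $(1+\epsilon)k$ centers.

Our analysis is closest to those of Friggstad, Rezapour and Salavatipour [16] and of Cohen-Addad, Klein and Mathieu [13]. From them we take the sparsification of the optimum, the use of paired centers as fallbacks, and the grouping of parts that preserves $k$. Hubs are related to the separators of Bhattiprolu and Har-Peled [7]. Decomposing two assignments into paths is standard in capacitated facility location [10, 19]. Cheap chains under squared distances were used to prove hardness in $\mathbb R^3$ for the traveling salesman problem [6]. Hardness in fixed dimension is also known for fair $k$-means [9].

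## 2 Preliminaries

An instance of *$k$-median with lower bounds* consists of a multiset $P$ of $n$ points, a finite set $F$ of possible centers, a metric $d$ on $P\cup F$, and positive integers $k$ and $B\le n$. A solution is a set $C\subseteq F$ with $|C|\le k$ and an assignment $P\to C$ that gives every center at least $B$ points. Its cost is the sum of the distances between the points and their centers. For *$k$-means with lower bounds*, we have $P\subset F=\mathbb R^D$, and the distances are squared.

For a given $C$, an optimal assignment is a minimum-cost flow. We denote its cost by $\mathrm{cost}(C)$. By flow integrality, it suffices to construct fractional assignments. For $k$-median, moving one unit of load from a center $x$ to a center $y$ increases the cost by at most $d(x,y)$.

A metric has *doubling dimension* $D$ if every ball can be covered by $2^D$ balls of half its radius. We need this property only for $F$.

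We use the following standard random partition [18]. For $\rho>0$ and $q\in(0,1)$, there is a random partition into *cells* of diameter $2^{O(D)}\rho/q$ that cuts any fixed ball of radius $\rho$ with probability at most $q$. To obtain it, take a $Z$-net for $Z=2^{O(D)}\rho/q$ and draw a radius uniformly from $[Z,2Z]$. Assign each point to the first net point within that radius. Only $2^{O(D)}$ net points can cut a given ball, and each does so with probability at most $2\rho/Z$.

## 3 Partitions with few hubs

**Lemma 1.** *Let $V$ be a finite metric space of doubling dimension $D$ with weights $W\ge0$, and let $\delta,\gamma\in(0,1)$. There are a partition of $V$ into parts and, for each part $Q$, a set $H_Q\subseteq V$ of hubs such that the following holds.*

1. *We have $|Q|,|H_Q|\le t$, where $t$ depends only on $D$, $\delta$ and $\gamma$.*
2. *If $v\in Q$ and $u\notin Q$, then some $h\in H_Q$ is within distance $\delta\, d(u,v)$ of $u$ or of $v$.*
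3. *We have $\sum_Q W(H_Q)\le\gamma\, W(V)$.*

**Construction.** Put $\Lambda=4/\delta$, $M=\lceil16/\gamma\rceil$ and $m=M^2$. Scale the metric so that all distances exceed $1$, and let $V_0=V$. As long as $|V_j|\ge M$, we perform stage $j$.

- Draw $i$ uniformly from $\{0,\dots,m-1\}$ and set $\sigma_j=(2\Lambda)^{mj+i}$. For $x\in V_j$, let $r_j(x)$ be the distance from $x$ to its $M$-th nearest point of $V_j$, counting $x$ itself. Call $x$ *dense* if $r_j(x)\le\sigma_j$, and *active* if $r_j(x)\le2\Lambda\sigma_j$.
- Choose a maximal set of dense points with pairwise distances above $2\sigma_j$. From the $\sigma_j$-ball around each of them, draw one point of $V_j$ uniformly at random. The drawn points are active, and every dense point has a drawn point within distance $3\sigma_j$, which we call its *proxy*. Let $V_{j+1}$ consist of the drawn points and the points of $V_j$ that are not dense.
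- Take the random partition of Section 2 with $\rho=\Lambda\sigma_j$ and $q=\gamma/2$. In each cell, the points that are active for the first time form a part $Q$. An active point $x$ of the cell belongs to $H_Q$ if it was active in an earlier stage, or if $x\in V_{j+1}$, or if its $\Lambda\sigma_j$-ball is cut.

Once $\sigma_j$ exceeds the diameter, only one point remains, so the process ends. At the end we have $|V_j|<M$. The points that were never active form the last part, and the other points of $V_j$ are its hubs.

*Proof of Lemma 1.* We use that $r_j$ is $1$-Lipschitz and that $\sigma_{j+1}\ge2\Lambda\sigma_j\ge8\sigma_j$.

**Property 1.** A ball of radius $\sigma_{j-1}/2$ contains fewer than $M$ points of $V_{j-1}$ that are not dense, and it contains $2^{O(D)}$ drawn points. The diameter of a cell in stage $j$ is at most $2^{O(D)}\Lambda(2\Lambda)^{2m}\sigma_{j-1}/\gamma$. So a cell contains a bounded number of points of $V_j$. For $j=0$, use instead that all distances exceed $1$.

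**Property 2.** Let $Q$ be formed in stage $j$, and let $L=d(u,v)$. We may assume that $v\notin H_Q$. Then $v$ is dense, and its $\Lambda\sigma_j$-ball is not cut. Hence the proxy of $v$ lies in $H_Q$, and we are done if $L\ge3\sigma_j/\delta$. So assume that $L<3\sigma_j/\delta=\frac34\Lambda\sigma_j$.

Put $u_0=u$. Let $u_{i+1}=u_i$ if $u_i\in V_{i+1}$, and otherwise let $u_{i+1}$ be the proxy of $u_i$. Then $d(u,u_j)\le\sigma_j/2$, so $d(v,u_j)\le\Lambda\sigma_j$. Therefore $u_j$ is active and lies in the cell of $v$. It was also active earlier, because it is either a drawn point or the point $u\notin Q$. Thus $u_j\in H_Q$.

If the sequence never moved, then $u_j=u$ and we are done. Otherwise let $i<j$ be the last stage in which it moved, so that $d(u,u_j)\le4\sigma_i$. In stage $i$, the point $u_i$ was dense and $v$ was inactive. This gives $d(v,u_i)>(2\Lambda-1)\sigma_i$. Since $d(u,u_i)\le\sigma_i$, we obtain $L\ge\Lambda\sigma_i$, and hence $d(u,u_j)\le\delta L$.

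For the last part, $u_j$ is a hub by definition, and the same estimate applies.

**Property 3.** Fix a point $x$. A *life* of $x$ is a maximal sequence of consecutive stages in which $x$ is present and is inactive except possibly in the last stage. We say that $x$ *survives* a life if it is active in the last stage and is still present afterwards. For this, $x$ must be drawn, or it must be active without being dense. Given the history before the life, the first event has probability at most $1/M$.

Call stage $j$ *critical* if $(2\Lambda)^{mj}<r_j(x)\le(2\Lambda)^{m(j+1)}$. This is determined before $\sigma_j$ is drawn. The second event can occur only in a critical stage, and there it has probability $1/m$.

We claim that a life has at most $M$ critical stages. Let $N_j$ be the number of points of $V_j$ within distance $\Lambda\sigma_j$ of $x$. If $x$ is inactive in stage $j$, then $1\le N_j<M$, and none of these points is dense. So $N_{j+1}\ge N_j$.

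Suppose that the stage is also critical, and consider a point of $V_j$ at distance $r_j(x)>2\Lambda\sigma_j$ from $x$. This point or its proxy lies in $V_{j+1}$, at a distance from $x$ in $(\Lambda\sigma_j,\Lambda\sigma_{j+1}]$. Hence $N_{j+1}>N_j$, which proves the claim.

Each life is therefore survived with conditional probability at most $1/M+M/m\le\gamma/8$. So the expected number of survivals is at most $\gamma/7$. Each survival makes $x$ a hub of at most two parts. Apart from this, $x$ is a hub only if its ball is cut in its first active stage. In expectation, $x$ is thus a hub of at most $2\gamma/7+\gamma/2<\gamma$ parts, and some outcome satisfies Property 3. ∎

## 4 $k$-median with lower bounds

**Theorem 2.** *For all constants $D$ and $\epsilon>0$, there is a polynomial-time $(1+\epsilon)$-approximation for $k$-median with lower bounds on instances in which $F$ has doubling dimension at most $D$.*

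**Computing a solution.** We start with a set $S$ that consists of one center. As long as there is a feasible center set $S'$ with $|S\triangle S'|\le\tau$ and $\mathrm{cost}(S')<(1-\epsilon/n)\,\mathrm{cost}(S)$, we replace $S$ by $S'$. The constant $\tau=\tau(D,\epsilon)$ is fixed at the end of the proof. The number of iterations is polynomial in the input size.

From now on, $S$ is the final solution. We assume that $\epsilon$ is below a sufficiently small absolute constant, and we prove a ratio of $1+O(\epsilon)$. All constants hidden by $O(\cdot)$ in the analysis are absolute.

### 4.1 Pairs and chains

We first thin out an optimal solution. Process its centers $o$ by non-decreasing distance to $S$. If a center that we kept earlier is within distance $\epsilon\, d(o,S)$ of $o$, merge the cluster of $o$ into it. This preserves feasibility and costs at most $\epsilon(\mathrm{cost}(S)+\mathrm{OPT})$. Let $O$ be the resulting solution. We write $\mathrm{cost}(O)$ for the cost of its assignment and put $A=\mathrm{cost}(S)+\mathrm{cost}(O)$. We may assume that $A>0$.

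We treat $S$ and $O$ as disjoint copies of their locations. For $x\in S\cup O$, let $\Delta(x)$ be the distance from $x$ to the other solution. By construction,
$$d(o,o')>\epsilon\,\Delta(o)\qquad\text{for all distinct }o,o'\in O. \tag{1}$$
A point $j$ has centers $s(j)\in S$ and $o(j)\in O$. Its *length* is $d(j,s(j))+d(j,o(j))$, which is at least $\Delta(s(j))$ and at least $\Delta(o(j))$. Every center has at least $B$ points, so $\sum_{x\in S\cup O}B\Delta(x)\le2A$.

**Pairs.** Scan all $(s,o)\in S\times O$ by non-decreasing distance. Accept $(s,o)$ as a *pair* if both centers have distance more than $d(s,o)/\epsilon^2$ from all centers of previously accepted pairs. We write a pair as $a=(s_a,o_a)$ and put $d_a=d(s_a,o_a)$. Centers outside the pairs are *free*. A location that belongs to both solutions forms a pair with $d_a=0$.

**Lemma 3.**

1. *Centers of distinct pairs $a,b$ have distance more than $\max(d_a,d_b)/\epsilon^2$.*
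2. *For every center $x$, there is a pair whose centers are both within distance $3\Delta(x)/\epsilon^2$ of $x$. We call it the fallback of $x$.*
3. *If a center $x$ is within distance $d_a/(4\epsilon^2)$ of a center of the pair $a$, then $\Delta(x)\ge d_a/2$.*

*Proof.* The first statement holds by construction. When $x$ is scanned together with its nearest center of the other solution, they are either accepted or excluded by an earlier pair. In both cases, some pair $b$ with $d_b\le\Delta(x)$ has a center within distance $\Delta(x)/\epsilon^2+\Delta(x)$ of $x$. This gives the second statement. If the third statement failed, then $b\ne a$, and $b$ would be within distance $d_a/\epsilon^2$ of $a$. This contradicts the first statement. ∎

**Chains.** Consider the directed multigraph whose nodes are the pairs and the free centers. Every point $j$ is an edge from the node of $s(j)$ to the node of $o(j)$.

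At each pair, we form $B$ disjoint *links*, each of which joins an incoming edge to an outgoing edge. We first link loops to themselves, and we use other edges only if there are fewer than $B$ loops. The links divide the edges into open and closed walks, which we call *chains*. Every loop is a chain by itself and counts as one visit to its pair.

Let $L_p$ be the total length of the points of a chain $p$. Let $c_p$ be their cost in $O$ minus their cost in $S$. Then
$$\sum_pL_p=A,\qquad \sum_pc_p=\mathrm{cost}(O)-\mathrm{cost}(S),\qquad |c_p|\le L_p.$$
To *flip* a chain is to move each of its points from its $S$-node to its $O$-node. Whichever chains we flip, every pair keeps at least $B$ points, one for each link.

If $p$ has exactly one visit to a pair $a$, and $d_a>\epsilon L_p$, then $a$ is the *major pair* of $p$.

**Lemma 4.** *If $p$ has a major pair $a$, then $d_a\le2L_p$. Otherwise, the values $d_a$ over all visits of $p$ sum to at most $\epsilon L_p$. In both cases, all centers in the nodes of $p$ are within distance $3L_p$ of each other.*

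*Proof.* By Lemma 3(3), every edge at $a$ has length at least $d_a/2$. This gives the first claim. If $p$ has two or more visits, then each visit is joined by an edge of $p$ to a different pair. By Lemma 3(1), the sum is then at most $2\epsilon^2L_p$. For a single visit, the second claim holds by definition. The last claim follows from the triangle inequality. ∎

We need some names for the elements of a chain $p$.

- If $p$ starts at a free center of $S$, this center is its *tail*.
- If $p$ ends at a free center of $O$, this center is its *end*.
- The *head* of $p$ is its major pair if there is one, and otherwise its end.

Any of these may be missing. For each free center of $S$, the $B$ shortest chains that start there are *required at their tail*. For each free center of $O$, we declare any $B$ chains that end there *required at their end*. A chain is *loose* if it is not required at a tail. As long as a loose chain is not flipped, its first point is not needed for any lower bound.

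### 4.2 Choosing hubs

Let $V$ consist of the free centers and of the pairs that are major on a chain with a tail or an end. We place a pair $a\in V$ at $o_a$ and put $\Delta(a)=\Delta(o_a)$. The elements of $V$ have distinct locations.

For a pair $a\in V$, fix such a tail or end and call it the *companion* $\mathrm{com}(a)$. It is within distance $3d_a/\epsilon$ of $a$. By Lemma 3(1), distinct pairs have distinct companions. For a free center $x$, put $\mathrm{com}(x)=x$.

If $x\in V$ is located at a center of $O$, then (1) and the definition of $\Delta$ give
$$d(x,y)\ge\epsilon\,\Delta(x)\qquad\text{for all }y\in V\setminus\{x\}. \tag{2}$$

Every element of $V$ gets an *outlet*, which can take in points, and a *source*, which can supply them.

**Outlets.** A free center of $S$ is its own outlet. The outlet of any other element is the fallback of its location. By (2) and Lemma 3(2),
$$\text{the outlet of }x\text{ is within distance }3\,d(x,y)/\epsilon^3\text{ of }x,\text{ for every }y\in V\setminus\{x\}. \tag{3}$$

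**Sources.** Let $w(x)$ be $B\Delta(x)$ plus the total length of the chains that have $x$ as their tail, end or major pair. Then $w(V)\le5A$. We define the source $\mathrm{src}(x)$ as follows.

- A free center of $S$ is its own source.
- A free center $o\in O$ is its own source if at least $B/2$ of its required chains are loose.
- Any other free center $o\in O$ has at least $B/4$ required chains that are also required at their tails and have length at most $4w(o)/B$. Each tail has only $B$ required chains. By Hall's theorem, we can choose $\mathrm{src}(o)$ among these tails so that no center is chosen more than four times.
- A pair has the source of its companion.

A center of $S$ is the source of at most ten elements, and a center of $O$ is the source of at most two. Every source is its own source. Put
$$W(x)=w(x)+w(\mathrm{com}(x))+w(\mathrm{src}(x))+A/|V|.$$
Then $W(V)=O(A)$. Moreover, Lemmas 3(3) and 4 give
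$$B\cdot d(x,\mathrm{src}(x))=O(W(x)/\epsilon). \tag{4}$$

**Hubs.** Apply Lemma 1 to $V$ and $W$ with $\delta=\epsilon^5/12$ and $\gamma=\epsilon^4$. (If $V$ is empty, there is nothing to do.) Then add every hub, and the source of every hub, to the hub set of the part that contains it.

Now the source of a hub is a hub, and every hub in $Q$ belongs to $H_Q$. We have $|H_Q|\le2t$. Since $W(\mathrm{src}(x))\le3W(x)$, we also have
$$\sum_QW(H_Q)=O(\epsilon^4A). \tag{5}$$
Because of the term $A/|V|$, there are only $O(\epsilon^4|V|)$ hubs.

Every pair outside $V$ forms a part by itself, without hubs. We also add one empty part.

**Counting centers.** Hubs will not take part in any exchange. This could cost us centers, so we compensate for it. Let $n_S$ and $n_O$ be the numbers of free centers in $S$ and $O$, and let $f$ be the number of free centers of $S$ that are hubs. Note that $|V|\le2(n_S+n_O)$.

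If $n_O>n_S/2$, then $f=O(\epsilon^4n_O)$. In this case we *block* the $f$ free centers of $O$ with the smallest values $w$. Their total weight is $O(\epsilon^4A)$. If $n_O\le n_S/2$, then $f\le n_S/2$, and we block nothing.

An element is *movable* if it is neither a hub nor blocked. Let $\nu(Q)$ be the number of movable free centers of $O$ in $Q$ minus the number of movable free centers of $S$ in $Q$. In both cases,
$$\sum_Q\nu(Q)\le\max\{0,\,n_O-n_S\}\le k-|S|. \tag{6}$$

A chain is *dead* if its tail, end or major pair is not movable. All other chains are *live*. Dead chains are never flipped. By (5), their total length is $O(\epsilon^4A)$.

### 4.3 Distributing the chains

Suppose that a live chain $p$ has a major pair $a$. By Lemma 3(3), both $a$ and the end of $p$, if there is one, have $\Delta\ge d_a/2>\epsilon L_p/2$. By (2), neither of them has another element of $V$ within distance $3\delta L_p$. They are not hubs themselves. Lemma 1(2) therefore shows that *the major pair and the end of a live chain lie in the same part*.

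We now give each live chain $p$ an *owner*.

If $p$ has both a tail and a head and they lie in different parts, then Lemma 1(2) provides a hub $h(p)$ of the head's part within distance $3\delta L_p$ of one of them. This gives the first two of the following three cases.

- **Type 1:** $h(p)$ is near the tail. The owner is the part of the head.
- **Type 2:** $h(p)$ is near the head and not near the tail. By the above, the head is then the end of $p$. The owner is the part of the tail.
- **Type 0:** all other live chains. The owner is the part that contains the tail or the head. If $p$ has neither, the owner is the empty part.

Since $p$ is live, $h(p)$ differs from the element that it is near to. By (3),
$$h(p)\text{ and its outlet are within distance }\epsilon^2L_p\text{ of that element}. \tag{7}$$

One head may take arbitrarily many required chains away from other centers. This would force us to close too many centers in one step, so we set most of these chains aside.

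Call a chain *optional* if it has Type 1, is required at its tail, and terminates at its head without being required there. For each head, at most $B$ Type 1 chains are required at their tail but not optional. Indeed, such a chain is required at the head or uses a link of the head.

- If the tail of an optional chain has more than $B/\epsilon$ points, we *drop* the chain. Required chains are the shortest ones at their tail, so the dropped chains have total length at most $\epsilon A$.
- We group the other optional chains by their head and their hub. From each group we remove *bundles* of exactly $B$ chains until fewer than $B$ chains remain.

Dropped and bundled chains lose their owner, but they keep their type and their hub.

**Lemma 5.** *For every bundle $X$, there is a feasible solution that differs from $S$ in at most two centers and costs at most $\mathrm{cost}(S)+\sum_{p\in X}(c_p+O(\epsilon L_p))$.*

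*Proof.* Open a center at the location of the common head, and flip the $B$ chains. The new center receives their last points. Points that arrive at an intermediate pair $a$ go to $s_a$. By Lemma 4, this costs at most an additional $\epsilon L_p$ for each chain.

Let $s$ be the tail of a shortest chain $p^*$ in $X$, and suppose that $b$ chains of $X$ start at $s$. The other tails have lost $B-b$ points in total, and $s$ still has at least $B-b$ points. Use these points to replace the lost ones. By (7), the replacement for a chain $p$ costs at most $2\epsilon^2L_p$.

Now close $s$ and send its remaining points to the outlet of the common hub. This outlet is a pair or a hub, so it has an open center. There are at most $B/\epsilon$ such points, so they cost at most $(B/\epsilon)\,\epsilon^2L_{p^*}\le\epsilon\sum_{p\in X}L_p$. The number of centers is unchanged. ∎

### 4.4 Exchanging parts

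**Lemma 6.** *There are numbers $g(Q)$ with*
$$\sum_Qg(Q)\le\sum_{p\text{ has an owner}}c_p+O(\epsilon A)$$
*and the following property. For every set $U$ of parts, there is a solution that satisfies all lower bounds and*

- *has at most $|S|+\sum_{Q\in U}\nu(Q)$ centers,*
- *differs from $S$ in $O(t^2|U|)$ centers, and*
- *costs at most $\mathrm{cost}(S)+\sum_{Q\in U}g(Q)$.*

*Proof.* We define $g(Q)$ as the sum of $c_p$ over the chains owned by $Q$, plus the non-negative charges listed below. The charges do not depend on $U$. Every additional cost that occurs for $U$ is covered by a charge to a part in $U$.

**The exchange.** In all parts of $U$, close the movable free centers of $S$ and open the movable free centers of $O$. For every pair $a$ in these parts that is not a hub, replace $s_a$ by $o_a$. Flip the chains owned by the parts of $U$. Every pair now has exactly one open center, and every outlet is open. Three kinds of additional cost arise.

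1. A point at a pair $a$ pays up to $d_a$ more if its chain is flipped and the pair is not exchanged, or conversely. For a visit that is not major, we charge $d_a$ both to the owner of the chain, if any, and to the part of $a$. This is at most $2\epsilon L_p$ per chain. At a major pair, the cost occurs only for dead chains, and we charge $2L_p$ to the part of $a$. (A dropped or bundled chain terminates at its major pair and leaves no point there.)
2. The tail of an unflipped chain $p$ may be closed. Then $p$ is dead or has Type 1. If it is dead, send its first point to the fallback of the tail, at cost at most $3L_p/\epsilon^2$. Otherwise send it to the outlet of $h(p)$, at cost at most $\epsilon^2L_p$. We charge the part of the tail.
3. The end of a flipped chain $p$ may be unopened. Then $p$ has Type 2. Send its last point to the outlet of $h(p)$ and charge $\epsilon^2L_p$ to the owner.

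These charges sum to $O(\epsilon A)$.

**Shortages.** Only open free centers can now violate their lower bound. A center of $S$ has one unit of *shortage* for each of its required chains that is flipped. A center of $O$ has one unit for each of its required chains that is not flipped. Each center still has $B$ points of its required chains, minus its shortage.

To every unit of shortage at a center $x$, we attach a part $Q\in U$, a hub $h\in H_Q$ and a *radius* $r$. The radius bounds the distance from $x$ both to $h$ and to the outlet of $h$.

- If the responsible chain $p$ is live, then it has Type 1 and $x$ is its tail, or it has Type 2 and $x$ is its end. Take the part of the head, $h=h(p)$ and $r=\epsilon^2L_p$.
- If $p$ is dead, then $x$ is its end and is movable. So the tail or the major pair of $p$ is a hub $y$. Let $Q$ be the part of $x$. If $y\in Q$, take $h=y$. Otherwise take the hub that Lemma 1(2) provides for $x$ and $y$. In both cases $h\ne x$ and $d(x,h)\le4L_p$. By (3), we can take $r=16L_p/\epsilon^3$.

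We charge $O(r)$ to $Q$. Since the dead chains have total length $O(\epsilon^4A)$, these charges sum to $O(\epsilon A)$.

At most $4t^2B$ units are attached to one part. Each of its elements accounts for at most $B$ units as an end. As a head, it accounts for at most $B$ units from chains that are not optional, and for fewer than $B$ optional ones per hub.

**Repair.** To *release* a center is to exempt it from its lower bound, which settles all of its shortage. At the end, we close every released center that has load below $B$. A release therefore moves fewer than $B$ points to a destination that we specify. We proceed in three steps.

*Step 1.* Release every center with shortage at least $B/2$. Its destination is the outlet that belongs to its unit of smallest radius. The cost is at most twice the total radius of its units.

*Step 2.* While some hub $h$ has at least $B/10$ units of unsettled shortage, choose such a unit of smallest radius $r_0$. Release the center $x$ of this unit, with the outlet of $h$ as its destination.

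The center $x$ has at least $B/2$ points of its required chains. Use them to fill shortage of $h$ at other centers, until at least $B/10$ units of $h$ are settled, counting those at $x$ itself. Filling a unit of radius $r$ costs at most $r_0+r\le2r$. The release costs at most $Br_0$, which is at most ten times the total radius of the settled units.

*Step 3.* Every hub $h$ now has less than $B/10$ units of unsettled shortage. We fill them from $y=\mathrm{src}(h)$, which is a hub as well.

- Suppose that $y\in S$. All chains with tail $y$ are dead, so $y$ has at least $B$ points and no shortage. This suffices for the at most ten hubs with source $y$. Release $y$, with its fallback as the destination. This costs at most $3w(y)/\epsilon^2$.
- Suppose that $y\in O$. Then at least $B/2$ loose chains end at $y$, and they are dead. Their first points are not needed for any lower bound, and Step 2 did not use them. They suffice for the at most two hubs with source $y$. Moving them to the location of $y$ costs $O(w(y)/\epsilon^2)$.

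Moving a unit of radius $r$ from $y$ to the center that needs it costs at most $d(y,h)+r$. By (4), all costs of Step 3 other than the radii are covered if we charge $O(W(h)/\epsilon^2)$ to $Q$ for every $h\in H_Q$. By (5), these charges sum to $O(\epsilon^2A)$.

Finally, we close the released centers of load below $B$. We first treat those of Steps 1 and 2. Their destinations are pairs or hubs, which have no shortage and are still open. We then treat those of Step 3, whose destinations are pairs. Now all lower bounds hold.

The repair opens no center. Each release in Steps 1 and 2 settles at least $B/10$ units, and Step 3 releases at most one center per hub of a part in $U$. So $O(t^2|U|)$ centers change. ∎

It remains to respect the bound $k$.

**Lemma 7.** *The parts can be divided into groups of at most $2t^3$ parts such that every group $U$ satisfies $\sum_{Q\in U}\nu(Q)\le k-|S|$.*

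*Proof.* All values $\nu(Q)$ lie in $[-t,t]$. Each part of value $0$ forms a group by itself. While there are $t$ parts of some value $a>0$ and $t$ parts of some value $-b<0$, remove a group that consists of $b$ parts of the first kind and $a$ parts of the second kind.

Afterwards, one of the two signs occurs in at most $t^2$ parts. Put these parts into one group. Add parts of the other sign until the sum reaches or crosses zero, or until no part is left. This takes at most $t^3$ parts. Each remaining part forms a group by itself.

All nonzero group sums now have the same sign. So each of them is at most $\max\{0,\sum_Q\nu(Q)\}$, and the claim follows from (6). ∎

*Proof of Theorem 2.* Consider the solutions of Lemma 5 for all bundles, and those of Lemma 6 for all groups of Lemma 7. There are at most $4n$ of them. They are feasible, and they differ from $S$ in $O(t^5)$ centers. Choose $\tau=O(t^5)$ accordingly. Since the algorithm has stopped, each of these solutions costs at least $(1-\epsilon/n)\,\mathrm{cost}(S)$.

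We add up these inequalities. The only chains that are neither owned nor bundled are the dead and the dropped ones, and their total length is $O(\epsilon A)$. Hence
$$-4\epsilon\,\mathrm{cost}(S)\le\sum_pc_p+O(\epsilon A)=\mathrm{cost}(O)-\mathrm{cost}(S)+O(\epsilon A).$$
Together with $\mathrm{cost}(O)\le\mathrm{OPT}+\epsilon(\mathrm{cost}(S)+\mathrm{OPT})$, this gives $\mathrm{cost}(S)\le(1+O(\epsilon))\,\mathrm{OPT}$. Rescaling $\epsilon$ completes the proof. ∎

**Corollary 8.** *For every constant $D$, $k$-median with lower bounds has a polynomial-time approximation scheme in $\mathbb R^D$ when centers may be placed anywhere.*

*Proof.* Consider an optimal cluster with center $c$ and average distance $\mu$. Let $x$ be its point nearest to $c$, and let $y$ be its point farthest from $x$. Then $\|x-c\|\le\mu$ and $\|x-y\|/n\le\mu\le\|x-y\|$.

Let $F$ consist of $P$ and the following grids. For all distinct locations $x,y\in P$ and every power of two $\mu'\in[\|x-y\|/n,\,2\|x-y\|]$, take a grid of width $\Theta(\epsilon\mu'/\sqrt D)$ in the ball of radius $\mu'$ around $x$.

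This set has polynomial size, and it contains a point within distance $O(\epsilon\mu)$ of $c$. If two centers move to the same point, we merge their clusters. Now apply Theorem 2. ∎

## 5 $k$-means with lower bounds

**Theorem 9.** *Unless P = NP, there is no polynomial-time $1.46$-approximation for $k$-means with lower bounds in $\mathbb R^3$. This holds even for $k=n$.*

We reduce from uncapacitated facility location. Unless P = NP, that problem has no polynomial-time $1.463$-approximation, even if all facilities have the same opening cost $f$ and all connection costs $c_{ij}$ lie in $\{1,3\}$. This is the reduction of Guha and Khuller [17], combined with the hardness of set cover due to Dinur and Steurer [14].

Let the facilities be $1,\dots,a$, and let the clients be $1,\dots,m$. We may assume that $f\le2m$, since otherwise it is optimal to open a single facility. The optimum then lies in $[m,5m]$. Asymptotic notation refers to $a+m\to\infty$.

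**Construction.** Put $N=(a+m)^2$, $B=mN^6$ and $h=\lceil\sqrt3N\rceil/N$. Every facility and every client gets a *wire*.

- The wire of client $j$ is the segment $\{(4j,y,h):0\le y\le4a\}$.
- The wire of facility $i$ is the segment $\{(x,4i,0):0\le x\le4m\}$, together with the segments $\{(4j,4i,z):0\le z\le h-1\}$ for all $j$ with $c_{ij}=1$.

Two wires of the same kind have distance at least $4$. The squared distance between the wires of facility $i$ and client $j$ lies in $[c_{ij},\,c_{ij}+4/N]$.

The *sites* are the points of the wires that belong to $\frac1N\mathbb Z^3$. We place $B$ input points on every site, with two exceptions.

- The site $(4j,0,h)$ of client $j$ is *deficient*. It gets only $B-1$ points.
- The site $(0,4i,0)$ of facility $i$ is *double*. It owns $B$ further points, which are placed at $(-\xi,4i,0)$. Here $\xi$ is a rational number with $f\le B\xi^2/2\le f+1/N$.

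The instance has polynomial size, and $\xi\le3/N^3$.

**Lemma 10.** *A facility location solution of cost $\Gamma$ yields a feasible clustering of cost at most $(1+o(1))\Gamma$.*

*Proof.* Form one cluster at each location that carries points, centered at that location. For every open facility, merge the two clusters of its double site and use the midpoint as the center. This costs $B\xi^2/2\le f+1/N$ and creates $B$ spare points.

Let client $j$ be served by facility $i$. Walk from the double site of $i$ along its wire, jump to the wire of $j$ where the two wires are closest, and walk to the deficient site of $j$. Every site of this walk except the last hands one of its own points to the next site. The jump costs at most $c_{ij}+4/N$. There are $O((a+m)N)$ other steps, and each costs $1/N^2$.

No site hands out more than $m$ points, so this can be done for all clients together. Afterwards every cluster has at least $B$ points. The total cost is $\Gamma+O(m(a+m)/N)=(1+o(1))\Gamma$. ∎

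**Lemma 11.** *From a feasible clustering of cost $\Gamma\le8m$, we can compute a facility location solution of cost at most $(1+o(1))\Gamma$.*

*Proof.* Every cluster has at least $B$ points, so its center is within distance $\sqrt{8m/B}\le3/N^3$ of one of them. The center is thus within distance $6/N^3$ of a unique site, which we call the *home* of the cluster.

A point is a *migrant* if it is owned by a site $s$ and its cluster has a home $s'\ne s$. Since $\|s-s'\|\ge1/N$, a migrant pays at least $(1-o(1))\|s-s'\|^2$. There are therefore only $O(mN^2)=o(B)$ migrants. In particular, every site is the home of some cluster.

Open facility $i$ if its double site is the home of exactly one cluster. This cluster contains $(1-o(1))B$ points from each of two locations at distance $\xi$. These points are not migrants, and together they pay at least $(1-o(1))f$.

Draw an arc from $s$ to $s'$ for every migrant. By the lower bounds, in-degree minus out-degree is at least $1$ at every deficient site. It is non-negative at all other sites, except possibly at the double sites of open facilities. So there are arc-disjoint paths, one to each deficient site, that start at double sites of open facilities.

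Consider such a path from facility $i$ to client $j$. We claim that the squared lengths of its arcs sum to at least $c_{ij}$.

- If the path changes wires exactly once, that arc suffices.
- If it jumps between two wires of the same kind, that arc contributes at least $16$.
- Otherwise it changes wires at least three times, and each change contributes at least $1$.

Connect client $j$ to facility $i$. The migrants on the paths pay a $1-o(1)$ fraction of all connection costs, which proves the lemma. ∎

*Proof of Theorem 9.* Let $\Gamma^*\le5m$ be the optimal facility location cost. By Lemma 10, a $1.46$-approximate clustering costs at most $(1.46+o(1))\Gamma^*\le8m$. Lemma 11 turns it into a facility location solution of cost at most $(1.46+o(1))\Gamma^*$. Instances of bounded size can be solved exactly. We thus obtain a $1.463$-approximation for facility location, which implies P = NP. ∎
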